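\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{same}{Statement}[section]
\newtheorem{defin}[same]{Definition}
\newtheorem{remark}[same]{Remark}
\newtheorem{theorem}[same]{Theorem}
\newtheorem{lemma}[same]{Lemma}
\newtheorem{fact}[same]{Fact}
\newtheorem{nota}[same]{Notation}
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\leq_{\K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}

\title{On limit models of flat modules and perfect rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the following theorem of Mazari-Armida.

\begin{theorem*}
Let $R$ be a ring and let $\K$ be the class of flat left $R$-modules with pure embeddings. These conditions are equivalent.
\begin{enumerate}
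\item $R$ is left perfect.
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some cardinal $\lambda \geq (|R|+\aleph_0)^+$.
\item All limit models of $\K$ are $\Sigma$-cotorsion.
\end{enumerate}
\end{theorem*}

Over a left perfect ring the limit models are free. Over any other ring, the equations $x_n = b_n + a_n x_{n+1}$ distinguish the limit models of length $\omega$ from those of length $\omega_1$ and from cotorsion modules. The proof uses only basic properties of flatness and purity, and Bass's descending chain condition.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48, 16L30. Secondary: 03C45, 03C60, 16D40.}}

\tableofcontents

\section{Introduction}

\emph{Abstract elementary classes} (AECs) are Shelah's framework \cite{She87} for doing model theory without first-order axioms. The flat modules over a ring form such a class when ordered by purity. A \emph{limit model} is the union of a chain in which each successor term is universal over the preceding one. An AEC is \emph{superstable} if in every large enough cardinal limit models exist and are unique up to isomorphism.

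A ring is \emph{left perfect} if its flat left modules are projective. Mazari-Armida \cite[3.15]{Maz21} proved that this property of the ring is the same as superstability of its flat modules. The purpose of this paper is to give a simpler proof of his theorem.

\textbf{Theorem \ref{main}.} \textit{Let $R$ be a ring and let $\K$ be the class of flat left $R$-modules with pure embeddings. These conditions are equivalent.
\begin{enumerate}
\item $R$ is left perfect.
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some cardinal $\lambda \geq (|R|+\aleph_0)^+$.
\item All limit models of $\K$ are $\Sigma$-cotorsion.
\end{enumerate}}

The proof in \cite{Maz21} obtains limit models from the stable independence relation of \cite{LRV23}. It analyzes them by means of cotorsion envelopes, an equational characterization of cotorsion modules, a Schr\"oder--Bernstein theorem for such modules, and elementary equivalence. It then concludes with the deep results of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SaSt20} on $\Sigma$-cotorsion modules. Mazari-Armida and Rosick\'y \cite[\S 5]{MaRo} later derived the equivalence of (1) and (2) from a general theorem on relative injective modules. Their proof goes through stable independence and a Baer-like criterion, and it still needs \cite{SaSt20}. More recently, Hyttinen, Paolini and Quadrellaro \cite{HPQ26} obtained non-superstability for many classes by counting types. For modules they start from a descending chain of principal ideals generated by non-zero-divisors, so their result does not reach all non-perfect rings.

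None of these tools is needed here. The simplification comes from not proving that any limit model over a general ring is cotorsion. We only ask whether it solves all countable systems of the form
\[ x_n = b_n + a_n x_{n+1} \qquad (n<\omega), \]
where the $a_n$ are scalars and the $b_n$ are elements of the model. Flat cotorsion modules do, and so do limit models of length $\omega_1$, whatever the size of the ring (Lemma \ref{long}). If a limit model of length $\omega$ does, then a comparison of coefficients gives the descending chain condition on principal right ideals (Lemma \ref{short}). By Bass's classical Theorem P the ring is then left perfect. In the other direction, the limit models over a left perfect ring are free by Eilenberg's swindle (Lemma \ref{perfect}). Since (4) would be vacuous if there were no limit models, we also construct them directly (Lemma \ref{exist}).

The individual devices have antecedents. The direct limit in Lemma \ref{long} and the comparison of coefficients in Lemma \ref{short} are adapted from Bass's own argument \cite{Bas60} (see \cite[\S 28]{AnFu92}). The link between $\Sigma$-cotorsion rings and perfect rings is due to Guil Asensio and Herzog \cite{GuHe05}. Solving a small system inside a long limit model, and forming universal extensions as direct sums, are ideas of \cite[\S 4]{KuMa20} and \cite[3.5, 3.12]{Maz21}. Chain conditions are used to separate limit models in the noetherian setting in \cite{Maz24}, and the universality of free modules over perfect rings is studied in \cite{PiRo24}. The statement of Lemma \ref{exist} is known: stability of flat modules is proved in \cite{LRV23} and \cite{Maz23}, and is generalized in \cite{MaTr25} and \cite{Cox26}. Our proof of it combines the filtration of \cite{BEE01} with Shelah's construction of universal extensions \cite[\S II.1]{She09}. What we contribute is the direct route to the theorem.

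The paper has four sections. Section 2 fixes the definitions and lists every result that we quote. Section 3 proves the theorem. Section 4 records a sharper form that the same proof yields.

\section{Preliminaries}

Throughout, $R$ is an associative ring with $1 \neq 0$, modules are left $R$-modules, and
\[ \kappa = |R|+\aleph_0. \]
The cardinality of a module $M$ is written $\|M\|$.

\subsection{Abstract elementary classes}

We need no theorem about AECs, so we give the definitions only for the class at hand. They agree with those of \cite[\S 2]{Maz21}.

\begin{nota}
$\K$ is the class of flat modules and $\K_\lambda$ consists of its members of cardinality $\lambda$. We write $M \lea N$ if $M$ and $N$ are flat and $M$ is a pure submodule of $N$. A map is \emph{over $M$} if it fixes $M$ pointwise.
\end{nota}

\begin{defin}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item For $M \lea U$ in $\K_\lambda$, we call $U$ \emph{universal over $M$} if every $N \in \K_\lambda$ with $M \lea N$ has a pure embedding into $U$ over $M$.
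\item For a limit ordinal $\alpha<\lambda^+$, a \emph{$(\lambda,\alpha)$-limit model} is the union of a continuous $\lea$-chain $(M_i)_{i<\alpha}$ in $\K_\lambda$ such that each $M_{i+1}$ is universal over $M_i$. We speak of a \emph{$\lambda$-limit model} when $\alpha$ is left unspecified, and of a \emph{limit model} when $\lambda$ is too.
\item $\K$ has \emph{uniqueness of limit models in $\lambda$} if there is exactly one $\lambda$-limit model up to isomorphism. $\K$ is \emph{superstable} if this holds for all sufficiently large $\lambda$.
\end{enumerate}
\end{defin}

\subsection{Module theory}

A submodule $M$ of $N$ is \emph{pure} if each finite system of linear equations with constants in $M$ that is solvable in $N$ is solvable in $M$. It is immediate that direct summands are pure and that purity is transitive. Likewise, the union of a chain of pure submodules of $N$ is pure in $N$, and each term of a chain of pure inclusions is pure in the union. We use these remarks and the next textbook fact without further mention.

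\begin{fact}[{\cite[\S 4]{Lam99}, \cite[2.1.21]{Pre09}}]\label{flat}\
\begin{enumerate}
\item Projective modules are flat. Flatness is preserved by direct sums, direct limits and extensions.
\item A submodule $M$ of a flat module $N$ is pure if and only if $N/M$ is flat. In that case $M$ is flat.
\item Each element of a module lies in a pure submodule of cardinality at most $\kappa$.
\end{enumerate}
\end{fact}

In particular, if $M$ is a flat submodule of any module $N$, then
\begin{equation}\label{quot}
M \lea N \iff N/M \text{ is flat}.
\end{equation}

\begin{defin}
A module $M$ is \emph{cotorsion} if $\Ext^1(F,M)=0$ for all flat $F$. It is \emph{$\Sigma$-cotorsion} if every direct sum of copies of $M$ is cotorsion.
\end{defin}

The only other result we quote is part of Bass's Theorem P.

\begin{fact}[{\cite{Bas60}, \cite[28.4]{AnFu92}}]\label{bass}
Every flat left $R$-module is projective if and only if $R$ has no infinite strictly descending chain of principal right ideals.
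\end{fact}

\section{The main theorem}

We first construct limit models, and then compare them. The construction rests on the usual amalgamated sum.

\begin{lemma}\label{amalg}
Let $M \lea N_j$ for all $j$ in a nonempty set $J$. Let $P$ be obtained from $\bigoplus_j N_j$ by identifying the copies of $M$. Then for each $j$ we have $N_j \lea P$ and $P/N_j \cong \bigoplus_{k \neq j} N_k/M$.
\end{lemma}
\begin{proof}
By definition $P = (\bigoplus_j N_j)/D$, where $D = \{ (m_j) \in M^{(J)} : \sum_j m_j = 0\}$. We have $D \cap N_j = 0$ and $D+N_j = N_j \oplus \bigoplus_{k \neq j} M$. So $N_j$ embeds in $P$ with the stated quotient. This quotient is flat, and \eqref{quot} applies.
\end{proof}

\begin{lemma}\label{exist}
Let $\lambda \geq \kappa$. Suppose that either
\begin{enumerate}
\item[(a)] there is a $\lambda$-limit model, or
\item[(b)] $\lambda^\kappa=\lambda$.
\end{enumerate}
Then there is a $(\lambda,\alpha)$-limit model for each limit ordinal $\alpha<\lambda^+$.
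\end{lemma}
\begin{proof}
It suffices to find a universal model over each $M \in \K_\lambda$. We can then build the chain by starting at $R^{(\lambda)}$ and taking unions at limit stages.

(a) Let $L_0 \lea L_1 \lea L_2$ be the first terms in the chain of a $\lambda$-limit model. Since $L_0 \oplus M$ embeds purely in $L_1$, we may assume that $M \lea L_1$. Let $M \lea N \in \K_\lambda$. The amalgamated sum of $N$ and $L_1$ over $M$ embeds purely in $L_2$ over $L_1$, so $N$ embeds purely in $L_2$ over $M$. Thus $L_2$ is universal over $M$.

(b) Call $B$ a \emph{small extension} of $A \in \K_\lambda$ if $A \lea B$ and $\|B/A\| \leq \kappa$. For such $B$ there is a homomorphism $p \colon R^{(\kappa)} \to B$ with $B = A + p[R^{(\kappa)}]$, and then
\[ B \cong (A \oplus R^{(\kappa)}) / \{ (-p(v),v) : v \in p^{-1}[A] \} \]
over $A$. So $B$ is determined over $A$ by a partial function from $R^{(\kappa)}$ to $A$, and there are only $\lambda^\kappa = \lambda$ of these. Let $A^+$ be the amalgamated sum over $A$ of one small extension of each isomorphism type over $A$. By Lemma \ref{amalg}, $A \lea A^+ \in \K_\lambda$ and every small extension of $A$ embeds purely in $A^+$ over $A$.

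Let $(M_i)_{i \leq \lambda}$ be the continuous chain with $M_0=M$ and $M_{i+1}=M_i^+$. We show that $M_\lambda \in \K_\lambda$ is universal over $M$. Let $M \lea N = \{z_i : i<\lambda\}$. We define a continuous chain $(N_i)_{i \leq \lambda}$ of pure submodules of $N$, together with pure embeddings $f_i \colon N_i \to M_i$ that extend one another. Put $N_0=M$ and $f_0=\id_M$, and take unions at limits.

Given $N_i$, choose a pure submodule $N_{i+1}/N_i$ of the flat module $N/N_i$ that contains $z_i+N_i$ and has cardinality at most $\kappa$. Both $N_{i+1}/N_i$ and $N/N_{i+1}$ are flat, so $N_i \lea N_{i+1} \lea N$. Identify $N_i$ with $f_i[N_i]$. By Lemma \ref{amalg}, the amalgamated sum of $N_{i+1}$ and $M_i$ over $N_i$ is a small extension of $M_i$ in which $N_{i+1}$ is pure. It embeds purely in $M_{i+1}$ over $M_i$, and we let $f_{i+1}$ be the restriction of this embedding to $N_{i+1}$.

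Finally $N_\lambda=N$, and $f_\lambda$ is a pure embedding of $N$ into $M_\lambda$ over $M$.
\end{proof}

The following property is the only invariant we need. It involves a very special case of the divisible systems in \cite[3.3]{Maz21}.

\begin{defin}
A module $M$ is \emph{Bass complete} if, for all sequences $(a_n)$ in $R$ and $(b_n)$ in $M$, there is a solution in $M$ of the system
\begin{equation}\label{system}
x_n = b_n + a_n x_{n+1} \qquad (n<\omega).
\end{equation}
\end{defin}

\begin{lemma}\label{long}
Flat cotorsion modules are Bass complete. So are $(\lambda,\omega_1)$-limit models with $\lambda \geq \kappa$.
\end{lemma}
\begin{proof}
Let $M$ be flat and consider a system \eqref{system} with all $b_n \in M$. Let $N$ be the direct limit of
\[ M \oplus Ry_0 \longrightarrow M \oplus Ry_1 \longrightarrow M \oplus Ry_2 \longrightarrow \cdots, \]
where $Ry_n$ is free on $y_n$, and the $n$th map fixes $M$ and sends $y_n$ to $b_n + a_n y_{n+1}$. The images of the $y_n$ solve \eqref{system} in $N$. The module $M$ embeds in $N$, and $N/M$ is flat because it is a direct limit of copies of $R$. Hence $M \lea N$. Also $\|N\| \leq \|M\|+\kappa$.

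If $M$ is cotorsion, then $M$ is a direct summand of $N$, and we project the solution to $M$.

Now let $L = \bigcup_{i<\omega_1} M_i$ be a $(\lambda,\omega_1)$-limit model, and let all $b_n$ lie in $L$. Some $M_i$ contains all of them. Apply the construction to $M=M_i$. Then $N \in \K_\lambda$ embeds in $M_{i+1}$ over $M_i$, and the embedding carries the solution into $L$.
\end{proof}

We come to the key step.

\begin{lemma}\label{short}
Let $\lambda \geq \kappa$. If some $(\lambda,\omega)$-limit model is Bass complete, then $R$ is left perfect.
\end{lemma}
\begin{proof}
Let $L = \bigcup_{n<\omega} M_n$ be such a model. Let $c_0R \supseteq c_1R \supseteq \cdots$ be principal right ideals, say $c_{n+1}=c_na_n$. By Fact \ref{bass} it suffices to show that one of the inclusions is an equality.

Since $M_n \oplus R$ embeds purely in $M_{n+1}$ over $M_n$, there is $e_n \in M_{n+1}$ such that $Re_n$ is free on $e_n$ and $M_n \oplus Re_n \lea L$. Solve $x_n = e_n + a_nx_{n+1}$ $(n<\omega)$ in $L$, and fix $n$ with $x_0 \in M_n$. Adding the equations $c_kx_k = c_ke_k + c_{k+1}x_{k+1}$ for $k \leq n$ gives
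\[ c_{n+1}x_{n+1} = m - c_ne_n, \qquad \text{where } m = c_0x_0 - \sum_{k<n} c_ke_k \in M_n. \]
As $M_n \oplus Re_n$ is pure in $L$, there are $m' \in M_n$ and $r \in R$ with
\[ c_{n+1}(m'+re_n) = m - c_ne_n. \]
The coefficients of $e_n$ give $c_{n+1}r=-c_n$. Hence $c_nR=c_{n+1}R$.
\end{proof}

It remains to describe the limit models over a perfect ring.

\begin{lemma}\label{perfect}
Let $R$ be left perfect and $\lambda \geq \kappa$. Then there is a $(\lambda,\omega)$-limit model, and every $\lambda$-limit model is isomorphic to $F=R^{(\lambda)}$.
\end{lemma}
\begin{proof}
Flat modules are projective. So every flat module of cardinality at most $\lambda$ is isomorphic to a direct summand of $F$, and $M \lea N$ implies $N \cong M \oplus N/M$ over $M$. It follows that $M \oplus F$ is universal over $M$ for each $M \in \K_\lambda$. The union of $F \lea F^2 \lea F^3 \lea \cdots$ is therefore a $(\lambda,\omega)$-limit model.

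Let $L$ be any $\lambda$-limit model, and let $M_0$ be the first term of its chain. Then $M_0 \oplus F$ embeds purely in $L$, hence so does $F$. Thus $L \cong P \oplus F$ with $P$ flat and $\|P\| \leq \lambda$. Write $F \cong P \oplus Q$. Since $F \cong F^{(\omega)} \cong P^{(\omega)} \oplus Q^{(\omega)}$, we get
\[ L \cong P \oplus P^{(\omega)} \oplus Q^{(\omega)} \cong P^{(\omega)} \oplus Q^{(\omega)} \cong F. \qedhere \]
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a ring and let $\K$ be the class of flat left $R$-modules with pure embeddings. These conditions are equivalent.
\begin{enumerate}
\item $R$ is left perfect.
\item $\K$ is superstable.
\item $\K$ has uniqueness of limit models in some cardinal $\lambda \geq (|R|+\aleph_0)^+$.
\item All limit models of $\K$ are $\Sigma$-cotorsion.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1) \Rightarrow (2)$ This is Lemma \ref{perfect}.

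$(2) \Rightarrow (3)$ Take $\lambda$ large enough.

$(3) \Rightarrow (1)$ We have $\omega_1<\lambda^+$. By Lemma \ref{exist}(a) there are a $(\lambda,\omega)$-limit model and a $(\lambda,\omega_1)$-limit model, and by (3) they are isomorphic. The second is Bass complete by Lemma \ref{long}, hence so is the first. Lemma \ref{short} gives (1).

$(1) \Rightarrow (4)$ Flat modules are projective, so every module is cotorsion.

$(4) \Rightarrow (1)$ By Lemma \ref{exist}(b) there is a $(2^\kappa,\omega)$-limit model. It is flat, and it is cotorsion by (4), so it is Bass complete by Lemma \ref{long}. Lemma \ref{short} gives (1).
\end{proof}

\section{A refinement}

The argument above proves somewhat more than Theorem \ref{main} states.

\begin{theorem}\label{refine}
Each of the following conditions holds if and only if $R$ is left perfect.
\begin{enumerate}
\item For all $\lambda \geq |R|+\aleph_0$, the free module $R^{(\lambda)}$ is the unique $\lambda$-limit model.
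\item $\K$ has uniqueness of limit models in some $\lambda \geq |R|+\aleph_1$.
\item For some $\lambda \geq |R|+\aleph_0$, there is a cotorsion $(\lambda,\omega)$-limit model.
\end{enumerate}
\end{theorem}
\begin{proof}
If $R$ is left perfect, all three follow from Lemma \ref{perfect} and the fact that every module is cotorsion. Conversely, (1) implies (2). The proof of $(3) \Rightarrow (1)$ in Theorem \ref{main} needs only that $\lambda \geq \kappa$ is uncountable, so it applies to (2). If (3) holds, use Lemmas \ref{long} and \ref{short}.
\end{proof}

\begin{remark}
In \cite[4.12]{Maz21}, uniqueness in every $\lambda \geq |R|+\aleph_0$ is obtained under the assumption that flat modules have flat pure-injective envelopes. Theorem \ref{refine} does not need this assumption.
\end{remark}

\end{document}
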